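\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}

\title[Stability for line bundles on elliptic K3 surfaces]{A short proof of stability for line bundles on elliptic K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collins, Lo, Shi and Yau proved that twisted ampleness implies Bridgeland stability for certain line bundles of fiber degree $1$ on a Weierstra{\ss} elliptic K3 surface, and that all but two of these line bundles are stable without this assumption. We give a short proof of their theorem, which also removes the two exceptions. Beyond the existence of the stability conditions in question, the proof of stability uses only Serre duality, Riemann--Roch and the Hodge Index Theorem. It yields a necessary and sufficient criterion, in terms of $(-2)$-classes, for a line bundle of positive degree on any projective K3 surface to be stable.
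\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Donaldson and Uhlenbeck--Yau \cite{Don,UY}, slope stability decides whether the Hermitian-Yang-Mills equation can be solved on an irreducible holomorphic vector bundle. Collins and Yau asked for a counterpart of this result for the deformed Hermitian-Yang-Mills (dHYM) equation (see \cite{CS,CLSY}):

\begin{que}\label{que:main}
How does the solvability of the dHYM equation on a line bundle $L$ compare with the Bridgeland stability of $L$?
\end{que}

On a surface, Collins, Jacob and Yau \cite{CJY} reduced solvability to a numerical condition called twisted ampleness, which we recall in Section \ref{sec:que}. On the blowup of $\mathbb{P}^2$ at a point, Collins and Shi \cite{CS} deduced from the work of Arcara and Miles \cite{AM} that twisted ampleness is strictly stronger than stability. Collins, Lo, Shi and Yau \cite{CLSY} then treated elliptic K3 surfaces. The purpose of this article is to give a short proof of their main theorem, in the following form.

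\begin{thm}\label{thm:main}
Let $X$ be a Weierstra{\ss} elliptic K3 surface with section $\Theta$ and fiber class $f$, and let $L$ be a line bundle with $c_1(L)\in\langle\Theta,f\rangle_\RR$ and $fc_1(L)=1$.
\begin{itemize}
\item[(i)] $L$ is $\sigma_{\omega,0}$-stable for every ample class $\omega\in\langle\Theta,f\rangle_\RR$ with $\omega c_1(L)>0$. In particular, for such $\omega$, twisted ampleness of $L$ implies its stability.
\item[(ii)] For some such $\omega$, the line bundle $L$ is not twisted ample.
\end{itemize}
\end{thm}

This contains \cite[Theorem 1.3]{CLSY}, where for $c_1(L)=\Theta$ and $c_1(L)=\Theta+f$ stability is obtained only when $L$ is twisted ample. (The statement without exceptions was announced in the abstract of an earlier version of \cite{CLSY}.) It also contains \cite[Theorem 1.4]{CLSY}; see Corollary \ref{cor:second}. We deduce it from a criterion in which the fibration plays no role.

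\begin{thm}\label{thm:criterion}
Let $X$ be a projective K3 surface, $\omega$ an ample class, and $L$ a line bundle whose first Chern class $\alpha$ satisfies $\omega\alpha>0$. Put
\begin{equation}\label{eq:eta}
\eta_\omega=\alpha+\frac{\omega^2-\alpha^2}{2\,\omega\alpha}\,\omega .
\end{equation}
Then $L$ is $\sigma_{\omega,0}$-stable if and only if $\eta_\omega C>-1$ for every effective divisor $C$ with $C^2=-2$.
\end{thm}

For comparison, $L$ is twisted ample if and only if $\eta_\omega C>0$ for every curve $C$.

The idea of the proof is as follows. If $L$ is not stable, we scale up $\omega$ until $L$ is strictly semistable. The integers $-\ch_2(A\otimes L^{-1})$, where $A$ runs over the Jordan--H\"older factors of $L$, add up to $-\ch_2(\OO_X)=0$. Each of them is positive by the Hodge Index Theorem, unless $A$ has rank zero and $c_1(A)^2=-2$. In that case the integer equals $\eta_\omega c_1(A)$, so it is greater than $-1$, and hence nonnegative. Since some factor has nonzero rank, this is a contradiction. In the setting of Theorem \ref{thm:main} only $C=\Theta$ has to be tested, and the test comes down to the inequality $k(k+1)\geq 0$ for an integer $k$.

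The original proof in \cite{CLSY} splits into cases according to the sign of $\Theta c_1(L)$. It combines a wall estimate with relative Fourier--Mukai transforms and the weak stability conditions of \cite{CLSY2}. The closest later work is that of M\"akel\"a \cite[Theorem 1.1]{Mak}, who proved the effective-divisor form of a conjecture of Arcara and Miles: on any smooth projective surface, if a line bundle $L$ in the heart is not stable, then this is detected by a subobject $L(-C)$ with $C$ effective and $C^2<0$. It follows that twisted ampleness implies stability on all surfaces, as Stoppa \cite{Sto} (in the toric case) and Fan \cite{Fan} had shown assuming the conjecture. Together with an analysis of the effective divisors of negative square, M\"akel\"a's theorem offers a second route to Theorem \ref{thm:main}, and Theorem \ref{thm:criterion} should be viewed as a K3 version of it in which only $C^2=-2$ occurs.

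M\"akel\"a's proof takes a destabilizing subobject of minimal rank, forms the slope Harder--Narasimhan filtrations of this sheaf and of the kernel of its map to $L$, applies the Bogomolov--Gieseker inequality to the factors, and assembles the results through a Lorentzian partial-sum estimate. We need none of these steps, because on a K3 surface Serre duality bounds the discriminant of a Bridgeland stable object directly. For the same reason, our argument does not recover the results of \cite{CLSY,Mak} on other surfaces. No result of either paper is used below.

The ingredients of our proof have well-known sources. The bound on the discriminant goes back to Mukai \cite{Muk} (see also \cite[Section 5]{Bri}). Walls along the ray $\{t\omega\}$ were studied in \cite{AB,LQ}, and the same ray underlies the going-up lemma of \cite{CLSY}. The computation on the wall adapts the argument by which Bayer, Macr\`i and Stellari \cite[Appendix A]{BMS} show that objects of discriminant zero cannot be destabilized. What we add is that factors of negative discriminant, which their argument does not allow, can be handled by integrality.

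\subsection*{Outline of the article}
Section \ref{sec:prelim} collects the standard facts we need, and Section \ref{sec:que} expresses twisted ampleness and the comparison of phases numerically. Theorem \ref{thm:criterion} is proved in Section \ref{sec:criterion}, and Theorem \ref{thm:main} in Section \ref{sec:answer}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $X$ is a complex projective K3 surface and $\omega\in\NS(X)_\RR$ is an ample class. The lattice $\NS(X)$ is even, so for $E\in D^b(X)$ we can write
\[
\ch(E)=(r,c,s)\in\ZZ\oplus\NS(X)\oplus\ZZ,\qquad \Delta(E)=c^2-2rs.
\]
The Riemann--Roch theorem gives $\chi(E,E)=2r^2-\Delta(E)$. The Hodge Index Theorem says that the intersection form is negative definite on the orthogonal complement of any class of positive square. In particular, $c^2\leq(\omega c)^2/\omega^2$.

A \emph{positive root} is a class $C\in\NS(X)$ with $C^2=-2$ and $\omega C>0$. If $C^2=-2$ then $\chi(\OO_X(C))=1$, so $C$ or $-C$ is effective by Serre duality. The positive roots are therefore the effective classes of square $-2$, and they do not depend on $\omega$.

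\subsection{Bridgeland stability conditions}\label{ss:stab}
Let $\Tc_\omega$ be the category of coherent sheaves generated under extensions by the torsion sheaves and the $\mu_\omega$-semistable torsion-free sheaves of positive slope. Let $\Fc_\omega$ be generated in the same way by the $\mu_\omega$-semistable torsion-free sheaves of slope $\leq0$. Set
\[
\Ac_\omega=\langle\Fc_\omega[1],\Tc_\omega\rangle,\qquad
Z_\omega(E)=-\int_Xe^{-i\omega}\ch(E)=-s+\tfrac12r\omega^2+i\,\omega c.
\]
Note that $\Ac_{t\omega}=\Ac_\omega$ for all $t>0$. The pair $\sigma_{\omega,0}=(Z_\omega,\Ac_\omega)$, which we abbreviate to $\sigma_\omega$, is a Bridgeland stability condition with the support property (\cite{Bri,AB}; see \cite[Theorem 6.10]{MS}). We use only the following two consequences.
\begin{itemize}
\item[(a)] For every nonzero $E\in\Ac_\omega$ we have $Z_\omega(E)\in\RR_{>0}\,e^{i\pi\phi_\omega(E)}$ with $\phi_\omega(E)\in(0,1]$.
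\item[(b)] Every nonzero $E\in\Ac_\omega$ has a finite filtration in $\Ac_\omega$ with stable factors of non-increasing phases, namely a Jordan--H\"older refinement of its Harder--Narasimhan filtration.
\end{itemize}
Here $E$ is \emph{stable} (resp.\ \emph{semistable}) if every nonzero proper subobject has phase $<\phi_\omega(E)$ (resp.\ $\leq\phi_\omega(E)$), and \emph{strictly semistable} if it is semistable but not stable. If $E$ is not stable (resp.\ not semistable), the first step of the filtration in (b) is a stable proper subobject of phase $\geq\phi_\omega(E)$ (resp.\ $>\phi_\omega(E)$). If $E$ is strictly semistable, there are at least two factors, and all of them have phase $\phi_\omega(E)$.

\begin{lem}[Mukai]\label{lem:mukai}
Let $A\in\Ac_\omega$ be $\sigma_\omega$-stable, with $\ch(A)=(r,c,s)$. Then either $\Delta(A)\geq0$, or $r=0$ and $c^2=-2$.
\end{lem}

\begin{proof}
We have $\Hom(A,A)=\mathbb{C}$ because $A$ is stable, and $\Ext^i(A,A)=0$ for $i<0$ because $A$ lies in a heart. By Serre duality, $\chi(A,A)=2-\dim\Ext^1(A,A)\leq2$. Hence the even integer $\Delta(A)$ is at least $2r^2-2$.
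\end{proof}

\subsection{Weierstra{\ss} elliptic K3 surfaces}\label{ss:elliptic}
Such a surface is a K3 surface with an elliptic fibration over $\mathbb{P}^1$ that has integral fibers and a section $\Theta$. If $f$ is the fiber class, then $\Theta^2=-2$, $\Theta f=1$ and $f^2=0$. It is convenient to replace $\Theta$ by $g=\Theta+f$, so that
\[
f^2=g^2=0,\qquad fg=1,\qquad \Theta=g-f.
\]
Since the lattice $\ZZ f\oplus\ZZ g$ is unimodular, we have $\NS(X)=\ZZ f\oplus\ZZ g\oplus N$, where $N$ is its orthogonal complement. The lattice $N$ is negative definite, since $(f+g)^2>0$.

\section{Numerical form of the question}\label{sec:que}

In this section and the next, $L$ is a line bundle with $\alpha=c_1(L)$ and $\omega\alpha>0$, so that $L\in\Ac_\omega$. For a curve $C\subset X$ put
\[
Z_C(L)=-\int_Ce^{-i\omega}\ch(L)=-\alpha C+i\,\omega C.
\]
Following \cite{CLSY}, we call $L$ \emph{twisted ample} with respect to $\omega$ if $\Im\bigl(Z_C(L)/Z_\omega(L)\bigr)>0$ for every curve $C$. This is equivalent to the solvability of the dHYM equation \cite[Proposition 8.5]{CJY}, a fact we will not need. Since
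\[
\Im\bigl(Z_C(L)\overline{Z_\omega(L)}\bigr)=(\omega\alpha)(\alpha C)+\tfrac12(\omega^2-\alpha^2)(\omega C)=(\omega\alpha)(\eta_\omega C),
\]
$L$ is twisted ample if and only if $\eta_\omega C>0$ for every curve $C$.

To compare phases, we attach to an object $E\in\Ac_\omega$ with $\ch(E)=(r,c,s)$ the number
\[
\lambda=\lambda(E)=\frac{\omega c}{\omega\alpha}\geq 0 .
\]
Then, for all $t>0$,
\begin{equation}\label{eq:compare}
Z_{t\omega}(E)-\lambda Z_{t\omega}(L)=\tfrac12\bigl((r-\lambda)\,t^2\omega^2-(2s-\lambda\alpha^2)\bigr).
\end{equation}
This is a real number. When $\lambda>0$, it has the same sign as $\phi_{t\omega}(L)-\phi_{t\omega}(E)$.

\section{A stability criterion for line bundles on K3 surfaces}\label{sec:criterion}

We first move to a wall. The next lemma is a familiar consequence of the local finiteness of walls and the large volume limit, but it is just as quick to prove it directly.

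\begin{lem}\label{lem:reach}
If $L$ is not $\sigma_\omega$-stable, then $L$ is strictly $\sigma_{t\omega}$-semistable for some $t\geq1$.
\end{lem}

\begin{proof}
Let $A$ be a nonzero proper subobject of $L$ in $\Ac_\omega$, with $\ch(A)=(r,c,s)$ and $\lambda=\lambda(A)$. Since $H^{-1}(A)$ injects into $H^{-1}(L)=0$, the object $A$ is a sheaf in $\Tc_\omega$. It has a nonzero map to $L$, so it is not torsion. Hence $r\geq1$ and $\lambda>0$. By (a) applied to $L/A$ we have $\lambda\leq1$, and if $\lambda=1$ then $Z_{t\omega}(L/A)\in\RR_{<0}$, so that $\phi_{t\omega}(A)<\phi_{t\omega}(L)$ for all $t$. If $\lambda<1$, then by \eqref{eq:compare}
\begin{equation}\label{eq:tau}
\phi_{t\omega}(A)-\phi_{t\omega}(L)\ \text{ has the sign of }\ \tau(A)-t^2,
\quad\text{where }\ \tau(A)=\frac{2s-\lambda\alpha^2}{(r-\lambda)\,\omega^2}.
\end{equation}

Let $\Sc$ be the set of those $A$ for which $\lambda<1$, $\tau(A)\geq1$ and $\Delta(A)\geq0$. By \eqref{eq:tau} and Lemma \ref{lem:mukai}, for each $t\geq 1$ the set $\Sc$ contains every $\sigma_{t\omega}$-stable proper subobject $A\subset L$ with $\phi_{t\omega}(A)\geq\phi_{t\omega}(L)$. Taking $t=1$, we see that $\Sc$ is not empty. Every $A\in\Sc$ satisfies
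\[
(r-1)\,\omega^2-|\alpha^2|\ \leq\ 2s\ \leq\ \frac{c^2}{r}\ \leq\ \frac{(\omega\alpha)^2}{\omega^2},
\]
where the three inequalities come from $\tau(A)\geq1$, from $\Delta(A)\geq0$ and from the Hodge Index Theorem. Thus $r$, $s$ and $c^2$ are bounded on $\Sc$, and so is $\omega c$. As the quadratic form $2(\omega c)^2/\omega^2-c^2$ is positive definite, only finitely many Chern characters occur in $\Sc$.

Hence $\tau$ attains a maximum on $\Sc$, which we write as $t^2$ with $t\geq1$. By \eqref{eq:tau}, $L$ is not $\sigma_{t\omega}$-stable. If it were not $\sigma_{t\omega}$-semistable, it would have a $\sigma_{t\omega}$-stable subobject $A$ of larger phase. Then $A\in\Sc$ and $\tau(A)>t^2$, which is impossible.
\end{proof}

The following lemma is the heart of the argument.

\begin{lem}\label{lem:wall}
If $\eta_\omega C>-1$ for every positive root $C$, then $L$ is not strictly $\sigma_\omega$-semistable.
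\end{lem}

\begin{proof}
For $E\in D^b(X)$ with $\ch(E)=(r,c,s)$, consider the integer
\[
m(E)=-\ch_2(E\otimes L^{-1})=\alpha c-s-\tfrac12r\alpha^2.
\]
Suppose that $L$ is strictly semistable, with stable factors $A_1,\dots,A_n$, where $n\geq2$. By additivity,
\begin{equation}\label{eq:sum}
m(A_1)+\dots+m(A_n)=m(L)=0.
\end{equation}
Let $A$ be one of the factors, with $\ch(A)=(r,c,s)$ and $\lambda=\lambda(A)$. All the factors have the same phase as $L$, so $Z_\omega(A)=\lambda Z_\omega(L)$ and $0<\lambda<1$. By the definition of $\lambda$ and \eqref{eq:compare},
\begin{equation}\label{eq:onwall}
\omega(c-\lambda\alpha)=0,\qquad 2s-\lambda\alpha^2=(r-\lambda)\,\omega^2.
\end{equation}
Therefore
\begin{align*}
\Delta(A)-2\lambda\, m(A)&=(c-\lambda\alpha)^2-(r-\lambda)(2s-\lambda\alpha^2)\\
&=(c-\lambda\alpha)^2-(r-\lambda)^2\omega^2\ <\ 0.
\end{align*}
The first equality is checked by expanding. The inequality holds because $(c-\lambda\alpha)^2\leq0$ by the Hodge Index Theorem, and because $\lambda$ is not an integer.

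If $\Delta(A)\geq0$, it follows that $m(A)>0$. Otherwise, Lemma \ref{lem:mukai} shows that $r=0$ and $c^2=-2$, and $c$ is a positive root since $\lambda>0$. In this case \eqref{eq:onwall} gives
\[
m(A)=\alpha c-s=\alpha c+\tfrac12\lambda(\omega^2-\alpha^2)=\eta_\omega c>-1,
\]
and so the integer $m(A)$ is nonnegative.

Thus no term on the left of \eqref{eq:sum} is negative. The ranks of the factors add up to $1$, so some factor has nonzero rank, and its term is positive. This contradicts \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose that $\eta_\omega C>-1$ for every positive root $C$. For all $t\geq1$ and all such $C$, formula \eqref{eq:eta} gives
\[
\eta_{t\omega}C=\eta_\omega C+\frac{(t^2-1)\,\omega^2}{2\,\omega\alpha}\,\omega C>-1.
\]
By Lemma \ref{lem:wall} applied to $t\omega$, there is no $t\geq1$ for which $L$ is strictly $\sigma_{t\omega}$-semistable. By Lemma \ref{lem:reach}, $L$ is $\sigma_\omega$-stable.

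For the converse, which is not needed for Theorem \ref{thm:main}, let $C$ be an effective divisor with $C^2=-2$ and $\eta_\omega C\leq-1$. Put $\lambda=\omega C/\omega\alpha>0$. By the Hodge Index Theorem,
\[
-2\lambda\geq2\lambda\,\eta_\omega C=C^2-(C-\lambda\alpha)^2+\lambda^2\omega^2>-2.
\]
Hence $\lambda<1$, so $L(-C)\in\Tc_\omega$, and $0\to L(-C)\to L\to L|_C\to0$ is exact in $\Ac_\omega$. Since $\ch(L|_C)=(0,C,\alpha C+1)$, we have $Z_\omega(L|_C)-\lambda Z_\omega(L)=-(\eta_\omega C+1)\geq0$. Thus $\phi_\omega(L|_C)\leq\phi_\omega(L)\leq\phi_\omega(L(-C))$, and $L$ is not stable.
\end{proof}

\section{Answer to the question on elliptic K3 surfaces}\label{sec:answer}

Now let $X$ be a Weierstra{\ss} elliptic K3 surface, with the notation of \ref{ss:elliptic}. When $\omega$ and $\alpha=c_1(L)$ lie in $\langle\Theta,f\rangle_\RR$, we write
\[
\omega=pf+qg,\qquad \alpha=kf+dg.
\]
Here $k=g\alpha$ and the fiber degree $d=f\alpha$ are integers. Also $p>q>0$, because $\omega f=q$ and $\omega\Theta=p-q$. It costs nothing to allow any value of $d$.

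\begin{prop}\label{prop:elliptic}
Suppose that $\omega\alpha>0$. Then $L$ is $\sigma_\omega$-stable if and only if
\begin{equation}\label{eq:ineq}
pq(p-q)+q\,k(k+1)>p\,d(d-1).
\end{equation}
\end{prop}

\begin{proof}
Substituting $\omega^2=2pq$, $\alpha^2=2kd$ and $\omega\alpha=pd+qk$ into \eqref{eq:eta}, we find
\begin{equation}\label{eq:etaell}
(\omega\alpha)\,\eta_\omega=q(p^2+k^2)\,f+p(q^2+d^2)\,g.
\end{equation}
Let $C=af+bg+\delta$ be a positive root, where $a,b\in\ZZ$ and $\delta\in N$. Then $2ab=-2-\delta^2\geq-2$. If $ab\geq0$, then $\omega C=qa+pb>0$ forces $a,b\geq0$, and so $\eta_\omega C\geq0$ by \eqref{eq:etaell}. If $ab=-1$, then $\delta=0$ and $C=\pm\Theta$, so $C=\Theta$.

By Theorem \ref{thm:criterion}, $L$ is therefore stable if and only if $\eta_\omega\Theta+1>0$. As $f\Theta=1$ and $g\Theta=-1$, we obtain from \eqref{eq:etaell}
\begin{equation}\label{eq:etaTheta}
(\omega\alpha)(\eta_\omega\Theta)=pq(p-q)+qk^2-pd^2.
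\end{equation}
Adding $\omega\alpha=pd+qk$ to both sides shows that $\eta_\omega\Theta+1>0$ is equivalent to \eqref{eq:ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Since $d=1$, the right-hand side of \eqref{eq:ineq} vanishes. The left-hand side is positive, because $p>q>0$ and $k(k+1)\geq0$ for every integer $k$.

(ii) Choose a rational number $q$ with $0<q<1/(1+k^2)$, and let
\[
\omega=f+qg=q\Theta+(1+q)f.
\]
Then $\omega^2=2q>0$ and $\omega\Theta=1-q>0$. An irreducible curve $C\neq\Theta$ is either a fiber, or satisfies $fC>0$ and $\Theta C\geq0$; in both cases $\omega C>0$. So $\omega$ is ample by the Nakai--Moishezon criterion. We have $\omega\alpha=1+qk>0$, while \eqref{eq:etaTheta} gives
\[
(\omega\alpha)(\eta_\omega\Theta)=q(1+k^2)-q^2-1<0.
\]
Hence $L$ is not twisted ample with respect to $\omega$, although it is $\sigma_\omega$-stable by (i).
\end{proof}

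Finally, we recover the second main result of Collins, Lo, Shi and Yau.

\begin{cor}[{\cite[Theorem 1.4]{CLSY}}]\label{cor:second}
A line bundle $L$ on $X$ with $fc_1(L)=1$, $\ch_2(L)-\Theta c_1(L)=1$ and $\Theta c_1(L)>-1$ is $\sigma_{\omega,0}$-stable for every ample class $\omega\in\langle\Theta,f\rangle_\RR$.
\end{cor}

\begin{proof}
By the first assumption, $c_1(L)=kf+g+\delta$ with $k\in\ZZ$ and $\delta\in N$. Then $\Theta c_1(L)=k-1$ and $\ch_2(L)=k+\tfrac12\delta^2$. The second assumption says that $\delta^2=0$, so $\delta=0$. The third says that $k>0$, so $\omega c_1(L)=p+qk>0$. Now apply Theorem \ref{thm:main}(i).
\end{proof}

\end{document}
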